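# Supersymmetry and shape invariance of exceptional operators of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which exceptional operators are shape invariant. An exceptional operator is a linear differential operator, here of any order, with polynomial eigenfunctions in all but finitely many degrees. We show that it is shape invariant if and only if its degrees are consecutive. Otherwise the gaps define a partition $\lambda$. The $j$-th supersymmetric partner then has codimension $m-\lambda_1-\dots-\lambda_j$, and it is shape invariant exactly when $j$ is at least the length of $\lambda$. In every shape invariant case the denominators are $\det(x-X+aZ^{-1})$, where $\operatorname{rank}([X,Z]+I)=1$ and $\det Z\ne0$, and every such pair of matrices occurs. Conversely, every rational shape invariant family with rational ground state and nonconstant ground energy is of this form.

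*Keywords:* exceptional orthogonal polynomials, supersymmetric quantum mechanics, shape invariance, Calogero–Moser matrices

## I. Introduction

Exceptional orthogonal polynomials (EOPs) were introduced by Gómez-Ullate, Kamran and Milson in 2009 [1]. They solve a Sturm–Liouville problem and form a complete system, although finitely many degrees are missing. The $X_1$ and $X_m$ families were soon tied to shape invariant potentials [2–4]. Odake and Sasaki extended this to the multi-indexed Laguerre and Jacobi polynomials [5], the largest class of EOPs for which we know shape invariance to have been proved. Many EOPs lie outside that class, including the exceptional Hermite polynomials [6] and families with continuous deformation parameters [7].

Yadav, Khare and Mandal [8] factorized the $X_m$ Laguerre and Jacobi operators directly, and obtained the polynomials and their spectra from shape invariance. They asked for a master condition for EOPs, like those available for classical polynomials (see [9]). The proofs in [2–5, 8] use explicit formulas for particular second-order families, so they give sufficient conditions only.

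In this article we give a necessary and sufficient condition, valid for operators of every order: **the degrees must be consecutive**. We do not assume a weight, a dependence on parameters, or a Darboux connection to a classical operator. Theorem 1 also describes all the shape invariant hierarchies and what happens when the condition fails. Theorem 2 is a converse, in which polynomial eigenfunctions are a conclusion. The classifications in [10, 11], by contrast, concern second-order operators and do not include the rational extensions.

Our main tool is Wilson's description of the adelic Grassmannian [12, 13]. It was applied to exceptional Hermite polynomials in [14]. The matrix flow that we meet is known in the discrete KP hierarchy [15]. The use of the maximal invariant polynomial space and its vanishing orders follows [16].

Section II sets up the supersymmetric hierarchy. Section III illustrates codimension one, and Sec. IV treats arbitrary codimension. The converse is proved in Sec. V. Section VI gives applications, and Sec. VII concludes.

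## II. Supersymmetry and Shape Invariance

### A. Exceptional systems

Write $\partial=d/dx$ and $\mathbb N=\{0,1,\dots\}$. The degree of a rational function is that of its numerator minus that of its denominator. For a vector space $V\subset\mathbb C(x)$, let $\Delta(V)$ be the set of degrees of its nonzero elements. Let $S_\xi(V)$ be the set of their orders at $\xi\in\mathbb C$.

Call a set of integers $S=\{s_0<s_1<\cdots\}$ *balanced* if $s_i=i$ for all large $i$. The numbers $i-s_i$ then form a partition, whose size we denote by $|S|$. No balanced set properly contains another, and every balanced set other than $\mathbb N$ contains a negative number.

Call $V$ *adelic* if $\Delta(V)$ and all the $S_\xi(V)$ are balanced, with $S_\xi(V)=\mathbb N$ for all but finitely many $\xi$. A *local functional* at $\xi$ is a finite linear combination of the maps $P\mapsto P^{(s)}(\xi)$.

**Lemma 1.** $V$ is adelic if and only if $V=U/q$, where $U\subset\mathbb C[x]$ is cut out by finitely many independent local functionals, $k_\xi$ of them at $\xi$, and $q=\prod_\xi(x-\xi)^{k_\xi}$.

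*Proof.* For such a $U$, the set $\Delta(U)$ omits $\deg q$ elements of $\mathbb N$. The set $S_\xi(U)$ omits $k_\xi$ elements, because jets at distinct points can be prescribed independently. Hence $U/q$ is adelic.

Conversely, let $V$ be adelic and choose $q=\prod(x-\xi)^{k_\xi}$ with $qV\subset\mathbb C[x]$. Then $S_\xi(qV)$ omits $k_\xi$ elements of $\mathbb N$. So the closure of $qV$ in $\mathbb C[[x-\xi]]$ is cut out by $k_\xi$ local functionals. Let $U$ be the polynomial space cut out by all of them. We have $V\subset U/q$, and both degree sets are balanced, hence equal. Since the degrees are bounded below, $V=U/q$. ∎

The *denominator* $\tau$, *codimension* $m$ and *gap partition* $\lambda$ of an adelic space are defined by

$$\tau=\prod_\xi(x-\xi)^{|S_\xi(V)|},\qquad m=\deg\tau,\qquad \Delta(V)=\{i-\lambda_{i+1}:i\ge0\}.\tag{1}$$

The space $\tau V$ consists of polynomials, with degrees $n_i=m+i-\lambda_{i+1}$. Exactly $m$ degrees are missing. The degrees are consecutive if and only if $\lambda$ is empty.

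Now let $H=\sum_{s=0}^N h_s(x)\partial^s$ have rational coefficients and order $N\ge1$. Suppose it is *exceptional*, that is, it has polynomial eigenfunctions in all but finitely many degrees. With $\delta=\max_s(\deg h_s-s)$, every nonzero rational $F$ satisfies

$$HF=\varepsilon(\deg F)\,x^\delta F+\text{terms of lower degree},\tag{2}$$

where $\varepsilon$ is a nonzero polynomial. Eigenfunctions of large degree force $\delta=0$. Also $\varepsilon$ is nonconstant, since each eigenspace has dimension at most $N$.

The largest invariant polynomial space is
$$U=\{P:\ H^rP\in\mathbb C[x]\text{ for all }r\ge0\}.$$
It is cut out by the polar coefficients of the $H^rP$, which are local functionals. Finitely many suffice, because $U$ has finite codimension. By Lemma 1, $q^{-1}Hq$ preserves the adelic space $U/q$.

We therefore define an **exceptional system** to be a pair $(H,V)$ in which $V$ is adelic, $HV\subset V$, and (2) holds with $\delta=0$ and $\varepsilon$ nonconstant. Every exceptional operator gives one in the way just described. Conversely, such a system has eigenfunctions in all large degrees, so $\tau H\tau^{-1}$ is exceptional. For an EOP family the operator is symmetric on $U$ with respect to a positive weight. Then $U$ is spanned by eigenpolynomials, and the gaps are those of the family's degree sequence.

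### B. Partner Hamiltonians

**Lemma 2.** Let $V\subset\mathbb C(x)$ be any subspace, $0\ne f\in V$ and $A=\partial-f'/f$. Then

$$S_\xi(AV)=\big(S_\xi(V)\setminus\{\operatorname{ord}_\xi f\}\big)-1,\qquad \Delta(AV)=\big(\Delta(V)\setminus\{\deg f\}\big)-1 .$$

In each equation, the new set is balanced if and only if the old one is. In that case $|S_\xi(AV)|=|S_\xi(V)|+\operatorname{ord}_\xi f$.

*Proof.* We have $AF=f\,(F/f)'$. If the orders of $F$ and $f$ differ, $A$ lowers the order of $F$ by exactly one. If they agree, first subtract a multiple of $f$ from $F$, which does not change $AF$. Degrees behave in the same way. Deleting one element and shifting by $-1$ preserves the condition $s_i=i$ for large $i$, in both directions. Summing $i-s_i$ gives the last formula. ∎

Start from an exceptional system $(H_0,V_0)=(H,V)$. Let $f_j$ be the monic element of lowest degree in $V_j$. It is an eigenfunction of $H_j$, say with eigenvalue $E_j$, and we call it the ground state. Put

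$$W_j=f_j'/f_j,\qquad A_j=\partial-W_j,\qquad V_{j+1}=A_jV_j .$$

Right division by $A_j$ defines an operator $B_j$ of order $N-1$, and with it the partner Hamiltonian:

$$H_j=B_jA_j+E_j,\qquad H_{j+1}=A_jB_j+E_j .\tag{3}$$

This is Crum's hierarchy [17]. By Lemma 2 and the relation $H_{j+1}A_j=A_jH_j$, each $(H_j,V_j)$ is an exceptional system, with polynomial $\varepsilon(n+j)$ in (2). Its gap partition is $(\lambda_{j+1},\lambda_{j+2},\dots)$. Its denominator $\tau_j$ satisfies

$$\tau_{j+1}=\tau_jf_j,\qquad \deg\tau_j=m-\lambda_1-\dots-\lambda_j .\tag{4}$$

Iterating Lemma 2 also gives the following fact:

$$\operatorname{ord}_\xi f_j=0\ \text{ for all } j\ge J\quad\Longrightarrow\quad S_\xi(V_J)\supset\mathbb N .\tag{5}$$

Indeed, $0\in S_\xi(V_{J+t})$ implies $t\in S_\xi(V_J)$.

The raising operators $B_j$ produce the eigenfunctions. Set

$$F_n^{(j)}=B_jB_{j+1}\cdots B_{j+n-1}f_{j+n}.\tag{6}$$

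Equation (3) gives

$$H_jF_n^{(j)}=E_{j+n}F_n^{(j)},\qquad A_jF_n^{(j)}=(E_{j+n}-E_j)F_{n-1}^{(j+1)},\tag{7}$$

and $B_jV_{j+1}\subset V_j$. By induction, $\tau F_i^{(0)}$ is an eigenpolynomial of degree $n_i$ whenever $E_i$ differs from $E_0,\dots,E_{i-1}$.

### C. Shape invariance

Shape invariance [18] means that the whole hierarchy is one family with a shifted parameter. Some regularity in the parameter must be required, since any hierarchy is a family indexed by $j$. We require rational dependence, which holds in [2–5, 8], and we allow any gauge.

**Definition.** The system $(H,V)$ is *shape invariant* if there are differential operators $\mathsf H(a)$ and $\mathsf A(a)$, with coefficients rational in $x$ and $a$ and no pole at any $a\in\mathbb N$, such that

$$\mathsf H(j)=g_jH_jg_j^{-1},\qquad \mathsf A(j)=g_{j+1}A_jg_j^{-1}\qquad(j\in\mathbb N)$$

for some nonzero functions $g_j(x)$.

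The gauge can be removed. By (3), all the $H_j$ have leading coefficient $h_N$, and the next coefficient is $h_{N-1}+jh_N'$. The coefficient of $\partial^{N-1}$ in $\mathsf H(j)$ is therefore
$$h_{N-1}+jh_N'-Nh_N\,g_j'/g_j .$$
So $g_j'/g_j$ is rational in $j$. The operator $\mathsf A(j)$ is a nonzero multiple of $\partial-W_j-g_j'/g_j$. Hence shape invariance implies

$$W_j(x)=W(x,j)\quad\text{for all }j\in\mathbb N,\tag{8}$$

where $W\in\mathbb C(x,a)$ has no pole at any $a\in\mathbb N$.

## III. $X_1$ Exceptional Polynomials

When $m=1$, we have $\tau=x-X$, and $\tau V$ is defined by a single condition $P'(X)=Z\,P(X)$. There are two cases.

- If $Z=0$, the degrees are $0,2,3,\dots$ and $f_0=1/(x-X)$. By (4), $\tau_1=1$, so the partner has lost its denominator.
- If $Z\ne0$, the degrees are $1,2,3,\dots$ and $\tau_1=x-X+Z^{-1}$. We shall see that the partner has the same $Z$. Thus $\tau_j=x-X+jZ^{-1}$, whatever the order of $H$.

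For the $X_1$ Jacobi operator of [1, 8], cancellation of the pole gives
$$X=\frac{\beta+\alpha}{\beta-\alpha},\qquad Z=\frac{\alpha-\beta}{2}.$$
Then $\tau_j=x-(\alpha+\beta+2j)/(\beta-\alpha)$, which is the shift $(\alpha,\beta)\to(\alpha+j,\beta+j)$.

For the $X_1$ Laguerre operator with parameter $\alpha$, we find $X=-\alpha$ and $Z=1$. Then $\tau_j=x+\alpha+j$.

## IV. $X_m$ Exceptional Polynomials of Arbitrary Order

In general the numbers $X$ and $Z$ become matrices.

### A. The master condition

Write $V=U/q$ as in Lemma 1, with functionals $c_1,\dots,c_k$. There is a unique function
$$\psi(x,z)=e^{xz}Q(x,z)/q(x),$$
with $Q$ a monic polynomial of degree $k$ in $x$ and rational in $z$, such that every $c_i$ annihilates $e^{xz}Q$. The coefficients of $Q$ solve a linear system with matrix $[c_i(x^le^{xz})]_{0\le l<k}$. Its determinant is the Wronskian of the independent functions $c_i(e^{xz})$.

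A *Calogero–Moser pair* is a pair of square matrices with $\operatorname{rank}([X,Z]+I)=1$. The empty pair is allowed. We use the following result.

**Wilson's theorem** [12, 13]. Adelic spaces correspond bijectively to Calogero–Moser pairs modulo simultaneous conjugation, through

$$\psi(x,z)=e^{xz}\det\!\big(I-(x-X)^{-1}(z-Z)^{-1}\big).\tag{9}$$

The pairs of size $m$, modulo conjugation, form a smooth irreducible variety of dimension $2m$.

Wilson imposes the conditions in the variable $z$. Exchanging the variables replaces $(X,Z)$ by $(Z^t,X^t)$, so the statement is unchanged.

Write $[X,Z]+I=vw$, with $v$ a column and $w$ a row. Since $(z-Z)(x-X)-I=(x-X)(z-Z)-vw$, Eq. (9) becomes

$$\psi=e^{xz}\big(1-w(z-Z)^{-1}(x-X)^{-1}v\big).\tag{10}$$

We claim that

$$\lambda=\varnothing\iff\det Z\ne0.\tag{11}$$

Suppose $\lambda=\varnothing$. Then $U$ contains no nonzero polynomial of degree below $k$. The linear system for $Q$ is therefore nonsingular at $z=0$, and $Q$ is regular there. By (9), the coefficient of $1/x$ in $e^{-xz}\psi$ is $-\operatorname{tr}(z-Z)^{-1}$. Its regularity at $z=0$ means that $Z$ is invertible.

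Conversely, if $Z$ is invertible, expand $\psi=\sum_{i\ge0}\psi^{[i]}(x)z^i$. Each $\psi^{[i]}$ lies in $V$, and by (10) it has degree $i$. Hence $\Delta(V)=\mathbb N$. This proves (11), and shows that the $\psi^{[i]}$ form a basis of $V$.

### B. Lowering operators

Assume $\det Z\neq0$. For every $a\in\mathbb C$, the pair $(X-aZ^{-1},Z)$ is a Calogero–Moser pair with the same $v$ and $w$. Let $\psi_a$ be its function (9) and $V(a)$ its adelic space. Put

$$D_a(x)=\det(x-X+aZ^{-1}),\qquad f(a)=\psi_a(x,0)=\frac{D_{a+1}}{D_a},\qquad A(a)=\partial-\frac{f(a)'}{f(a)}.\tag{12}$$

Note that $D_a$ is monic in $x$ for every $a$. The key identity is

$$A(a)\psi_a=z\,\psi_{a+1}.\tag{13}$$

It is a form of the differential Fay identity of KP theory, and we check it directly. It suffices to take $a=0$. Let $R=(x-X)^{-1}$, $R_1=(x-X+Z^{-1})^{-1}$ and $W=f(0)'/f(0)$. Then

$$wRv=\operatorname{tr}R,\qquad ZR=RZ+R^2-RvwR,\qquad R_1-R=-RZ^{-1}R_1 .$$

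The first relation also holds for $R_1$, so $W=w(R_1-R)v$. The other two give

$$\begin{aligned}Z(R_1-R)v&=-(RZ+R^2-RvwR)Z^{-1}R_1v\\&=-RR_1v+R(R_1-R)v-WRv\\&=-R^2v-WRv .\end{aligned}$$

Now use (10), $R'=-R^2$ and $z(z-Z)^{-1}=I+(z-Z)^{-1}Z$. We obtain

$$e^{-xz}\big[(\partial-W)\psi_0-z\psi_1\big]=w(R_1-R)v-W+w(z-Z)^{-1}\big[Z(R_1-R)+R^2+WR\big]v=0 .$$

This proves (13).

In terms of Taylor coefficients, (13) says that $A(a)\psi_a^{[0]}=0$ and $A(a)\psi_a^{[i+1]}=\psi_{a+1}^{[i]}$. By induction, the hierarchy of Sec. II has $V_j=V(j)$, $f_j=f(j)$ and $A_j=A(j)$.

We can now identify the denominators. By (4), $\tau_j/D_j$ does not depend on $j$. Fix $\xi\in\mathbb C$. The value $D_j(\xi)$ is a polynomial in $j$ with leading coefficient $1/\det Z$, so it is nonzero for large $j$. By (5), $S_\xi(V_j)=\mathbb N$ for large $j$, and so $\tau_j(\xi)\ne0$ as well. Thus $\tau_j/D_j$ has no zeros or poles, and

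$$\tau_j=D_j .\tag{14}$$

In particular $X$ and $Z$ have size $m$.

### C. Shape invariance and the spectrum

It remains to show that $H_j$ is rational in $j$. Expanding (10) at $z=\infty$ gives the formal pseudodifferential operator

$$K_a=1-\sum_{l\ge0}\big(wZ^l(x-X+aZ^{-1})^{-1}v\big)\,\partial^{-l-1}.$$

Equation (13) reads $A(a)K_a=K_{a+1}\partial$. Hence $A_{j-1}\cdots A_0=K_j\partial^jK_0^{-1}$. Let $L=K_0^{-1}HK_0$, and define

$$H(a)=K_a\Big(\sum_{t\ge0}\binom at(\operatorname{ad}\partial)^t(L)\,\partial^{-t}\Big)K_a^{-1}.\tag{15}$$

Each coefficient of $H(a)$ is a finite sum and lies in $\mathbb C(x)[a,1/D_a]$. It is therefore rational in $a$ and defined for every complex $a$.

For $a=j\in\mathbb N$, the bracket in (15) equals $\partial^jL\partial^{-j}$ by the Leibniz rule. Thus $H(j)=H_j$. The coefficients of negative powers of $\partial$ vanish at every $j$, hence identically, so $H(a)$ is a differential operator. **The system is therefore shape invariant.**

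Since $E_j=\varepsilon(j)$, Eq. (3) extends by rationality to all $a$:

$$H(a)=B(a)A(a)+\varepsilon(a),\qquad H(a+1)=A(a)B(a)+\varepsilon(a).\tag{16}$$

The kernel of $A(a+n)\cdots A(a)$ is spanned by $\psi_a^{[0]},\dots,\psi_a^{[n]}$, and by (16) it is invariant under $H(a)$. So $(H(a),V(a))$ is an exceptional system with consecutive degrees for every complex $a$. Its eigenvalues are $\varepsilon(a+n)$. Equation (6) gives the eigenpolynomials of $D_aH(a)D_a^{-1}$:

$$P_{m+n}(x;a)=D_a\;B(a)B(a+1)\cdots B(a+n-1)\,\frac{D_{a+n+1}}{D_{a+n}} .\tag{17}$$

This has degree $m+n$ whenever $\varepsilon(a+n)$ differs from the earlier eigenvalues.

Every pair of size $m\ge1$ with $\det Z\neq0$ arises from some Hamiltonian. To see this, let $\chi(z)=\det(z-Z)$. Then $G=K_0\chi(\partial)$ is a differential operator with $Ge^{xz}=\chi(z)\psi$, so it maps $\mathbb C[x]$ into $V$. Multiplication by $\tau$ maps $V$ into $\mathbb C[x]$. Hence

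$$H=G\circ\partial^m\circ\tau\tag{18}$$

preserves $V$. It has order $2m$, and $\varepsilon(n)=\chi(0)(n+1)\cdots(n+m)$ is nonconstant.

### D. Systems with gaps

Now let $\lambda$ have $\ell\ge1$ nonzero parts. The partner $(H_\ell,V_\ell)$ has no gaps, so the preceding results apply to it. With its determinants $D_a$,

$$W_j=\partial\log\frac{D_{j-\ell+1}}{D_{j-\ell}}\qquad(j\ge\ell).$$

Suppose $(H,V)$ were shape invariant. The rational function $W(x,a)$ in (8) would agree with this expression at infinitely many values of $a$, hence identically. At $a=0$ we would get

$$W_0=\partial\log\frac{D_{1-\ell}}{D_{-\ell}}=O(x^{-2})\qquad(x\to\infty),$$

because both determinants are monic of the same degree. But $f_0$ has degree $-\lambda_1$, so $W_0=-\lambda_1/x+O(x^{-2})$ with $\lambda_1>0$. This is a contradiction. The same argument applies to each partner with $j<\ell$.

We have proved the following.

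> **Theorem 1.** Let $(H,V)$ be an exceptional system of any order, with codimension $m$, gap partition $\lambda$ of length $\ell$, and Calogero–Moser pair $(X,Z)$.
>
> (i) The $j$-th partner has codimension $m-\lambda_1-\dots-\lambda_j$. It is shape invariant if and only if $j\ge\ell$.
>
> (ii) The following are equivalent: the system is shape invariant; its degrees are consecutive; $n_0=m$; its first partner has codimension $m$; $\det Z\ne0$.
>
> (iii) When these hold, the denominators are $\det(x-X+jZ^{-1})$, and the Hamiltonians and eigenpolynomials are given by (15)–(17).
>
> (iv) Every Calogero–Moser pair with $\det Z\ne0$ occurs. The spaces $V$ that carry a shape invariant system of codimension $m$ thus form a variety of dimension $2m$.

## V. From Shape Invariance to Exceptional Polynomials

We now drop the assumption of polynomial eigenfunctions. Let $H(a)$ have order $N\ge1$ and coefficients in $\mathbb C(x,a)$. Let $0\ne f\in\mathbb C(x,a)$ and $A(a)=\partial-f'/f$. Assume

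$$H(a+1)A(a)=A(a)H(a).\tag{19}$$

Applying (19) to $f$ gives $H(a)f=\varepsilon(a)f$ with $\varepsilon\in\mathbb C(a)$, and (16) follows by division. Assume that $\varepsilon$ is not constant.

Write $f=c(a)g(x)\,\sigma_1/\sigma_2$, where the polynomials $\sigma_1,\sigma_2$ have no nonconstant factor depending on only one variable. After conjugating by $g$, we may take $f=\sigma_1/\sigma_2$. Let $b$ be the total degree of $\sigma_1\sigma_2$, and let $d$ be the degree of $f$ in $x$.

Choose $a_0$ outside a countable set, so that for all $j\in\mathbb N$:

- $H_j=H(a_0+j)$ is defined and has order $N$;
- $f_j=f(\cdot,a_0+j)$ has degree $d$;
- the numbers $E_j=\varepsilon(a_0+j)$ are defined and distinct.

The last condition can be met because a nonconstant rational function is not periodic.

Define $F_n^{(j)}$ by (6), and let $V_j$ be their span over $n\geq 0$. By (7), these are nonzero rational eigenfunctions of $H_j$, and $A_jV_j=V_{j+1}$. Moreover, every element of $V_j$ is annihilated by some product $A_{j+n}\cdots A_j$. We show that $V_0$ is adelic.

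*Vanishing orders.* Fix $\xi\in\mathbb C$. The polynomial $(\sigma_1\sigma_2)(\xi,a)$ in $a$ is nonzero. So $\operatorname{ord}_\xi f_j$ is nonzero for at most $b$ values of $j$, and its absolute value is at most $b$.

Take $J$ beyond these values. The $A_j$ with $j\ge J$ are monic with coefficients regular at $\xi$, so all elements of $V_J$ are regular there. Together with (5), this gives $S_\xi(V_J)=\mathbb N$. By Lemma 2, every $S_\xi(V_j)$ is balanced, and
$$|S_\xi(V_j)|\le b^2 .$$

If $S_\xi(V_j)\ne\mathbb N$, some eigenfunction of $H_j$ has a pole at $\xi$. Then $\xi$ is a singular point of $H_j$. The number of singular points is bounded independently of $j$. Hence (1) defines polynomials $\tau_j$ of bounded degree.

*Degrees.* By Lemma 2, $\tau_{j+1}$ is a constant multiple of $\tau_jf_j$. Thus $\deg\tau_j=\deg\tau_0+jd$. Since these degrees are nonnegative and bounded, $d=0$.

Each $A_j$ therefore lowers a nonzero degree by exactly one, and sends functions of degree zero to functions of negative degree or to zero. Induction in (7) now gives $\deg F_n^{(j)}=n$. So $\Delta(V_0)=\mathbb N$.

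It follows that $(H_0,V_0)$ is an exceptional system with consecutive degrees, whose hierarchy is $H(a_0+j)$. Theorem 1 identifies the operators and ground states at all the points $a_0+j$, and hence for all $a$ by rationality. The shift $a_0$ is absorbed into $X$. This proves the converse.

> **Theorem 2.** Suppose that $H(a)$, of any order $N\ge 1$, and the ground state $f$ are rational in $x$ and $a$, that (19) holds, and that the ground energy is not constant. Then
> $$f=c(a)\,g(x)\,\frac{\det(x-X+(a+1)Z^{-1})}{\det(x-X+aZ^{-1})}$$
> for rational functions $c,g$ and a Calogero–Moser pair with $\det Z\ne0$. The operator $g^{-1}H(a)g$ is the family (15) of an exceptional system with consecutive degrees.

## VI. Applications

### A. Exceptional orthogonal polynomials

The $X_m$ families of [8] and the multi-indexed families of [5] have consecutive degrees. Their shape invariance is thus a special case of Theorem 1.

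The exceptional Hermite polynomials [6] are Wronskians of a fixed set of Hermite polynomials and one further Hermite polynomial. Their degrees are consecutive only if the fixed indices form an initial segment of $\mathbb N$, which is the classical case. So no nonclassical family of this kind is shape invariant.

For any EOP family, including the deformed ones in [7], Theorem 1 applies directly to the degree sequence. The family becomes shape invariant after exactly $\ell$ steps, and its codimension is then $m-|\lambda|$.

In order two the hierarchy is explicit. Let $H=p\partial^2+r\partial+u$. Comparing coefficients in $H_{j+1}A_j=A_jH_j$ and using (4), we find

$$H_j=p\partial^2+(r+jp')\partial+u+jr'+\tbinom j2p''+2p\Big(\log\frac{\tau_j}{\tau_0}\Big)''+p'\Big(\log\frac{\tau_j}{\tau_0}\Big)' .$$

If $\rho$ solves the Pearson equation $(p\rho)'=r\rho$, then

$$B_j=p\partial+r+jp'+pW_j=(\rho p^jf_j)^{-1}\circ\partial\circ\rho p^{j+1}f_j .$$

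Equation (6) then becomes a Rodrigues formula, valid for every EOP family and every $i\ge1$:

$$P_{n_i}=\frac{\tau_0}{\rho f_0}\;\partial\,\frac{f_0}{f_1}\;\partial\,\frac{f_1}{f_2}\cdots\partial\,\big(\rho\,p^if_{i-1}f_i\big),\qquad f_j=\frac{\tau_{j+1}}{\tau_j}.$$

Here there are $i$ derivatives, each acting on everything to its right. When all $\tau_j=1$, this is the classical formula.

### B. Nonsingular families of every order

The higher-order class also contains families whose denominators have no zeros on the half-line. Let $N\ge2$, $\theta=x\partial$ and

$$L_\nu=\theta-\partial\prod_{i=1}^{N-1}(\theta+\nu_i).$$

Its eigenpolynomials are ${}_1F_{N-1}(-n;\nu_1+1,\dots,\nu_{N-1}+1;x)$, the multiple orthogonal polynomials of [19]. Writing $\nu+1$ for the shift of all the $\nu_i$, we have $\partial L_\nu=(L_{\nu+1}+1)\partial$.

Comparison of coefficients gives further eigenfunctions, with eigenvalue $d-\nu_1$:

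$$\phi_d=x^{-\nu_1}\sum_{l=0}^d\binom dl\gamma_lx^l,\qquad \gamma_l=\prod_{t=1}^l\Big[(\nu_1-t)\prod_{i\ge2}(t+\nu_i-\nu_1)\Big]^{-1}.$$

They satisfy $\phi_d'=-\nu_1\,\phi_d|_{\nu\to\nu+1}$.

Take integers $0\le d_1<\dots<d_s$, and real parameters with $d_s<\nu_1\le\nu_i$. By the Cauchy–Binet formula, $\mathrm{Wr}(\phi_{d_1},\dots,\phi_{d_s})=x^{-s\nu_1}\Omega_\nu$, where

$$\Omega_\nu=\sum_{l_1<\dots<l_s}\det\Big[\binom{d_i}{l_j}\Big]\prod_j\gamma_{l_j}\prod_{i<j}(l_j-l_i)\;x^{\sum l_j-\binom s2}.$$

The $\gamma_l$ that occur are positive, and the binomial determinants are nonnegative [20]. The determinants for $l=(0,\dots,s-1)$ and $l=(d_1,\dots,d_s)$ are positive. Hence $\Omega_\nu$ has degree $m=\sum d_i-\binom s2$ and is positive on $[0,\infty)$.

Define
$$M_\nu y=x^s\,\frac{\mathrm{Wr}(\phi_{d_1},\dots,\phi_{d_s},y)}{\mathrm{Wr}(\phi_{d_1},\dots,\phi_{d_s})}.$$
Its kernel is invariant under $L_\nu$. So
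$$H(a)=M_{\nu+a}(L_{\nu+a}+a)M_{\nu+a}^{-1}$$
is a differential operator of order $N$, with coefficients rational in $x$ and $a$.

Its ground state $M_{\nu+a}1$ is proportional to $\Omega_{\nu+a+1}/\Omega_{\nu+a}$, with energy $a$. The corresponding lowering operator satisfies $A(a)M_{\nu+a}=M_{\nu+a+1}\partial$, because both sides have the same kernel and leading coefficient. This gives (19), so Theorem 2 applies.

The eigenpolynomials at $a=0$ are $\Omega_\nu M_\nu\,{}_1F_{N-1}(-n;\nu+1;x)$, of degree $m+n$. For $N=2$ they are the type II multi-indexed Laguerre polynomials of [5].

## VII. Conclusion

Shape invariance of an exceptional operator is decided by one finite condition: its degrees must be consecutive, or equivalently $\det Z\ne0$. This provides a master condition of the kind requested in [8], for all EOPs and for operators of every order. The parameter shift is always $X\mapsto X-Z^{-1}$. Every other exceptional operator reaches this form after a number of supersymmetric steps fixed by its degree sequence.

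We have not listed the pairs $(X,Z)$ that admit a Hamiltonian of a prescribed order; Eq. (18) shows that order $2m$ always suffices. Theorem 2 also assumes a rational ground state, so it does not cover Coulomb-type hierarchies.
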